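\documentclass[a4paper,onecolumn,nofootinbib,aps,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\rI}{r_{\rm ISCO}}

\begin{document}

\title{Exact test magnetic field, circular orbits and accretion disk around the quantum Oppenheimer--Snyder black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we treat analytically the circular orbits and the thin accretion disk of the quantum Oppenheimer--Snyder black hole, for all values of the loop quantum parameter $\alpha$ up to extremality. Earlier studies of charged particles in this spacetime were numerical and used magnetic potentials that violate the source-free Maxwell equations at first order in $\alpha$. We use the exact asymptotically uniform solution, which we enclose between elementary functions. For every strength and either sign of the magnetic coupling, we prove that there is exactly one marginally stable circular orbit, the ISCO, and that its radius strictly decreases with $\alpha$. The exact field has two effects that Wald's potential misses. First, the ISCO shift contains a term linear in the field, so a weak inward Lorentz force enlarges the ISCO. Second, the extremal horizon expels the field, and at strong outward coupling $b$ the ISCO approaches this horizon as $b^{-(1+\sqrt5)/2}$, with limiting orbital speed $(\sqrt5-1)/2$. Finally, we prove that the flux of the neutral Novikov--Thorne disk grows with $\alpha$ at every radius and that its peak moves inward.
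\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Gravitational-wave detections \cite{LIGO} and horizon-scale imaging \cite{EHT} have made the strong-field region of black holes accessible to observation. General relativity, however, predicts singularities inside these objects, and a quantum theory of gravity is expected to remove them. In loop quantum gravity (LQG), the collapse of a dust ball ends in a bounce. The exterior of this quantum Oppenheimer--Snyder (qOS) model is a Schwarzschild metric deformed by one parameter $\alpha$ \cite{Lew,Kelly}.

The innermost stable circular orbit (ISCO) and the thin disk are standard probes of such a deformation. The neutral ISCO of the qOS metric was computed numerically in Ref.~\cite{Yang}. Nozari, Saghafi, Hajebrahimi and Jusufi \cite{Noz} added a magnetic field through an approximate 4-potential. For three values of the quantum parameter, they found that the neutral and charged ISCOs shrink, and that the disk flux rises and shifts inward. Idrissov and Quevedo \cite{IQ} recently extended the numerical survey to a range of $\alpha$ and of couplings with outward Lorentz force. They used Wald's potential \cite{Wald}, and pointed out that in this geometry it needs a supporting current. Neither potential solves the source-free Maxwell equations at first order in $\alpha$, which is the order of the effect under study.

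Several related results are known in other geometries. Azreg-A\"inou \cite{Azreg} derived the radial Maxwell equation for a general static metric function and solved it for metrics of Reissner--Nordstr\"om type. For the Schwarzschild black hole, a uniform field of either orientation shrinks the ISCO \cite{FS}. Zaslavskii \cite{Zas} obtained the strong-coupling limit of the ISCO near general horizons, for fields that have a Taylor expansion there.

In this study we use the exact source-free test field and make no expansion in $\alpha$ or in the coupling. Our main result is that, for every magnetic coupling, the ISCO is unique and strictly shrinks with $\alpha$ over the entire black hole range. The proof rests on sharp bounds for the field, which take the place of a closed-form solution. These bounds also lead to weak- and strong-coupling behavior different from that of Refs.~\cite{FS,Zas}. In addition, we prove at every radius the disk trends seen numerically in Refs.~\cite{Noz,IQ}.

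The paper proceeds as follows. Section~\ref{sec2} introduces the metric and one basic inequality. Neutral and charged particles are treated in Secs.~\ref{sec3} and \ref{sec4}, and the accretion disk in Sec.~\ref{sec5}. Section~\ref{sec6} concludes, and two appendices contain the longer estimates. We take $G=c=1$, and a prime denotes $d/dr$.

\section{The qOS black hole in LQG}\label{sec2}

The exterior line element is \cite{Lew}
\begin{equation}\label{met}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2\left(d\theta^2+\sin^2\theta\,d\varphi^2\right),\qquad
f=1-\frac{2M}{r}+\frac{\alpha M^2}{r^4}\,.
\end{equation}
Here $\alpha=16\sqrt3\pi\gamma^3\ell_P^2$, with $\gamma$ the Barbero--Immirzi parameter and $\ell_P$ the Planck length. From now on we set $M=1$. A horizon exists for
\begin{equation}\label{range}
0\le\alpha\le 27/16\,,
\end{equation}
and its outer radius $r_+$ falls from $2$ to the extremal value $3/2$ over this range. We always assume \eqref{range} and $r>r_+$.

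It is convenient to work with
\begin{equation}\label{vars}
z=\frac{\alpha}{r^3}\,,\qquad \epsilon=1-2z\,,\qquad
n=\frac{rf'}{2f}=\frac{\epsilon}{r-2+z}\,,\qquad
\sigma=\frac{r\epsilon'}{\epsilon}=\frac{6z}{\epsilon}\,.
\end{equation}
Outside the horizon $0<\epsilon\le1$, and
\begin{equation}\label{rder}
fn=\frac{\epsilon}{r}\,,\qquad \frac1f=1+2n+\frac{n\sigma}{2}\,,\qquad
rn'=n(\sigma-1-2n)\,,\qquad r\sigma'=-\sigma(3+\sigma)\,.
\end{equation}
Changes of $\alpha$ at fixed $r$ are described by the operator $\delta=\epsilon r^3\,\partial/\partial\alpha$, a positive multiple of $\partial/\partial\alpha$. It satisfies
\begin{equation}\label{ader}
\delta\epsilon=-2\epsilon\,,\qquad \delta f=nf\,,\qquad \delta n=-n(2+n)\,,\qquad \delta\sigma=6+2\sigma\,.
\end{equation}

The existence of a horizon implies the inequality
\begin{equation}\label{key}
0\le\sigma<n\,.
\end{equation}
Indeed, $\sigma<n$ is equivalent to $1+8z-2z^2-6zr>0$. With $\zeta=(2z)^{1/3}<1$, Eq.~\eqref{range} reads $\zeta r\le3/2$, and therefore
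\begin{equation}
2\left(1+8z-2z^2-6zr\right)\ge2-9\zeta^2+8\zeta^3-\zeta^6=(1-\zeta)^3\left(2+6\zeta+3\zeta^2+\zeta^3\right)>0\,.
\end{equation}
By Eqs.~\eqref{rder} and \eqref{key}, $n$ decreases strictly from $+\infty$ at the horizon to $0$ at infinity.

\section{Circular motion of neutral particles}\label{sec3}

Equatorial geodesics with specific energy $E$ and specific angular momentum $L$ obey $\dot r^2=E^2-f(1+L^2/r^2)$. Circular orbits exist where $n<1$. Their energy, angular momentum and angular velocity are
\begin{equation}\label{geo}
E^2=\frac{f}{1-n}\,,\qquad L^2=\frac{r^2n}{1-n}\,,\qquad \Omega^2=\frac{\epsilon}{r^3}\,,\qquad (E-\Omega L)^2=f(1-n)\,.
\end{equation}
They are stable where $L$ increases outward, and Eq.~\eqref{rder} gives
\begin{equation}\label{N}
\frac{rL'}{L}=\frac{N}{2(1-n)}\,,\qquad N=1+\sigma-4n\,.
\end{equation}
From Eqs.~\eqref{rder}--\eqref{key} we have
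\begin{equation}\label{Nder}
rN'=8n^2+4n-4n\sigma-\sigma^2-3\sigma>3n^2+n\,,\qquad \delta N=6+2\sigma+8n+4n^2>0\,.
\end{equation}
Thus $N$ rises from $-\infty$ to $1$, and its only zero moves inward as $\alpha$ grows. Solving $N=0$ for $r$ gives
\begin{equation}\label{param}
\rI=\frac{3(2-3z+4z^2)}{1+4z}\,,\qquad \alpha=z\,\rI^3\,,
\end{equation}
which parametrizes the seventh-degree ISCO equation of Ref.~\cite{IQ}. The radius falls from $6$ at $z=0$ to about $5.71$ at extremality, where $z\simeq0.00905$.

\section{Circular motion of electrically charged particles}\label{sec4}

\subsection{The exact electromagnetic 4-potential}

We consider a static test field that is uniform at infinity with strength $B$, and write its potential as $A=\frac B2\Psi(r)\sin^2\theta\,d\varphi$. The source-free Maxwell equations reduce to \cite{Azreg,Noz}
\begin{equation}\label{max}
(f\Psi')'=\frac{2\Psi}{r^2}\,.
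\end{equation}
Wald's choice $\Psi=r^2$ leaves the residual $-6\alpha/r^4$ in this equation. The choice $r^2+\alpha/r^2$ of Ref.~\cite{Noz} leaves $-2\alpha(r+8)/r^5+O(\alpha^2)$, which is also of first order. The correct expansion is
\begin{equation}\label{first}
\Psi=r^2-\frac{\alpha}{r}+O(\alpha^2)\,,
\end{equation}
since these two terms leave only $-6\alpha^2/r^7$.

In what follows, $\Psi$ is the exact solution of Eq.~\eqref{max} that is bounded at the horizon and has $\Psi/r^2\to1$ at infinity. Appendix~\ref{appA} shows that it exists, is unique, and is positive and increasing. We measure its departure from Wald's potential by
\begin{equation}\label{mu}
\mu=1-\frac{r\Psi''}{\Psi'}\,,\qquad\text{so that}\qquad \Psi=\tfrac12\,rf\,\Psi'\,(1+2n-\mu)\,.
\end{equation}
With $s=(\sqrt5-1)/2$, the appendix establishes throughout the exterior that
\begin{equation}\label{bounds}
\frac{\sigma}{4}\le\mu\le(1-s)\,\sigma\,,\qquad
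2r\,\epsilon^{-1/4}\le\Psi'\le2r\,\epsilon^{-(1-s)}\,.
\end{equation}
The constants $1/4$ and $1-s\simeq0.382$ in the bounds on $\mu$ are optimal. For $\alpha<27/16$, the appendix also bounds the response of the field to $\alpha$:
\begin{align}
&\nu:=\delta\mu>0\,,\qquad \lambda:=\delta\ln\Psi'>0 &&\text{for all }r>r_+\,,\label{signs}\\
&\mu<\tfrac1{10}\,,\qquad \nu\le\tfrac{13}{4}+7n(1+n)\,,\qquad \lambda<3 &&\text{wherever }n<\tfrac12\,.\label{upper}
\end{align}

The magnetic flux through one hemisphere of the horizon is $\Phi=\pi B\Psi(r_+)$. Let $\epsilon_+=\epsilon(r_+)=\kappa r_+^2$, where $\kappa$ is the surface gravity. Equations \eqref{mu} and \eqref{bounds} give
\begin{equation}\label{meissner}
\epsilon_+^{3/4}\le\frac{\Phi}{2\pi Br_+}\le\epsilon_+^{\,s}\,.
\end{equation}
The flux therefore vanishes at extremality, whereas it stays finite for the potentials of Refs.~\cite{Noz,IQ}. This is the qOS counterpart of the Meissner effect known for rotating and charged black holes \cite{KLK,BD,CEG}.

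\subsection{Circular orbits and their stability}

For a particle of charge $q$ and mass $m$, we define the coupling $b=qB/(2m)$. Equatorial motion obeys $\dot r^2=E^2-V_{\rm eff}$, where
\begin{equation}\label{V}
V_{\rm eff}=f\,(1+y^2)\,,\qquad y=r\dot\varphi=\frac{L-b\Psi}{r}\,,
\end{equation}
and $L$ is now the canonical angular momentum. Since $f'>0$, a circular orbit has $y\neq0$. The symmetry $(b,L)\to(-b,-L)$ lets us take $y>0$. The Lorentz force then points outward for $b>0$ and inward for $b<0$.

We introduce
\begin{equation}
x=1+\frac{b\Psi'}{y}\,,\qquad \xi=x-1\,,\qquad \chi=1-\mu\,.
\end{equation}
At fixed $L$ one has $ry'=-xy$ and $rx'=\xi(x+\chi)$, and hence $rV'_{\rm eff}=2f\,[n(1+y^2)-xy^2]$. The circular orbits at radius $r$ thus correspond to the solutions $x>n$ of
\begin{equation}\label{orbit}
b\Psi'=(x-1)\sqrt{\frac{n}{x-n}}\,.
\end{equation}
Denoting by $v$ the speed measured by a static observer, they have
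\begin{equation}\label{Ev}
y^2=\frac{n}{x-n}\,,\qquad v^2=\frac nx\,,\qquad E^2=\frac{fx}{x-n}\,.
\end{equation}
One more differentiation at fixed $L$ gives $r^2V''_{\rm eff}=2fxy^2S$ on the orbit, where
\begin{equation}\label{S}
S=N+\frac{\xi(\xi+\mu)}{x}=x+\frac{\chi}{x}-1-4n+\sigma+\mu\,.
\end{equation}
The orbit is radially stable for $S>0$ and marginally stable for $S=0$.

Vertical perturbations add no condition. Off the equator, $y$ in Eq.~\eqref{V} becomes $(L-b\Psi\sin^2\theta)/(r\sin\theta)$. At $\theta=\pi/2$ this gives $\partial_\theta^2V_{\rm eff}=2fy^2(1+\xi h)$, with $h=2\Psi/(r\Psi')=f(1+2n-\mu)$. The result is positive, because $\xi>-1$ and $0<h\le1$ by Eqs.~\eqref{rder} and \eqref{bounds}.

The $x$-derivative of the right-hand side of Eq.~\eqref{orbit} has the sign of $x+1-2n$. We call an orbit \emph{principal} if $x>\max(n,2n-1)$. For given $b$, there is at most one principal orbit at each radius. It persists and varies smoothly under small changes of $r$ and $b$, and it exists for every $b$ when $n<1$. All other orbits are unstable, since
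\begin{equation}\label{second}
n\le x\le2n-1\quad\Longrightarrow\quad S\le N+\xi+\mu\le-1-2n+\sigma+\mu<0\,.
\end{equation}

From here on, derivatives are taken along the principal family. For any variation of $r$ or $\alpha$ at fixed $b$, Eq.~\eqref{orbit} yields
\begin{equation}\label{dx}
(x+1-2n)\,dx=\xi\left[2(x-n)\,d\ln\Psi'-x\,d\ln n\right].
\end{equation}

\subsection{Uniqueness of the ISCO}

For $d=r\,d/dr$, the bracket in Eq.~\eqref{dx} equals $(x+1-2n)(x+\chi)-xS$. On a marginally stable orbit we therefore have $rx'=\xi(x+\chi)$. Combining this with the equation \eqref{ric} for $\mu'$, we find at $S=0$
\begin{equation}\label{Sr}
rS'=rN'+\xi^2\left(1+\frac2x+\frac{\chi^2}{x^2}\right)-\mu\xi-\frac{\xi}{x}\,n\,(4\mu-\sigma)\,.
\end{equation}
Now $\xi/x<1$, while Eqs.~\eqref{key} and \eqref{bounds} give $0\le4\mu-\sigma<n$ and $\xi^2-\mu\xi\ge-\mu^2/4>-n^2/4$. With Eq.~\eqref{Nder} we obtain
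\begin{equation}\label{trans}
rS'>\tfrac74n^2+n>0\qquad\text{whenever }S=0\,.
\end{equation}

Fix $\alpha$ and $b$, and let $\Sigma$ be the open set of radii that carry a stable orbit. It contains every radius with $n\le1/5$, because there $S\ge N-\mu^2/(4x)>1-5n$. It also stays away from the horizon. Indeed, a principal orbit with $n>1$ requires $b\Psi'>2\sqrt{n(n-1)}$, whereas the horizon behavior given in Appendix~\ref{appA} implies $\Psi'/n\to0$ as $r\to r_+$.

Let $r_1$ be a finite endpoint of a component of $\Sigma$. The relation $n\xi^2=b^2\Psi'^2(x-n)$ keeps $x$ bounded as $r\to r_1$, so $x$ has a limit point, at which $S\ge0$. The same relation allows $x=n$ only if $x=n=1$. By Eq.~\eqref{second}, the limit is therefore a principal orbit. Since $r_1\notin\Sigma$, this orbit has $S=0$, and Eq.~\eqref{trans} shows that $r_1$ is a left endpoint.

Consequently $\Sigma=(\rI,\infty)$ with $\rI>r_+$. Any marginally stable orbit lies at a left endpoint of $\Sigma$, again by Eq.~\eqref{trans}. \emph{For every $\alpha$ in the range \eqref{range} and every real $b$, there is thus exactly one marginally stable orbit. Each larger radius carries exactly one stable circular orbit, and no smaller radius carries any.}

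\subsection{Dependence on the loop quantum parameter}

For $\alpha<27/16$, the implicit function theorem gives $\partial\rI/\partial\alpha=-\delta S/(\epsilon r^3S')$. From Eqs.~\eqref{S} and \eqref{dx},
\begin{equation}\label{dS}
\delta S=\delta N+U+\frac{\xi}{x}\,\nu\,,\qquad
U=\left(1-\frac{\chi}{x^2}\right)\xi\;\frac{2(x-n)\lambda+x(2+n)}{x+1-2n}\,.
\end{equation}
By Eq.~\eqref{signs}, $U$ has the sign of $(x^2-\chi)\xi$. We now show that $\delta S>0$ whenever $S=0$.

For $b\ge0$ we have $x\ge1\ge\chi$. The last two terms of $\delta S$ are then nonnegative, and $\delta S\ge\delta N>0$.

For $b<0$ we have $n<x<1$, and the last term is negative. Put $\rho=(1-x)/x$, so that $0<\rho<(1-n)/n$. The condition $S=0$ reads
\begin{equation}\label{rho}
4n-1=\sigma+\frac{\rho^2}{1+\rho}-\mu\rho\,.
\end{equation}
The right-hand side is less than $n+(1-n)^2/n$. This gives $2n^2+n-1<0$, so $n<1/2$ and the bounds \eqref{upper} apply.

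We also have $\rho<4/3$. Otherwise $n<3/7$, and the left-hand side of Eq.~\eqref{rho} is below $5/7$. The right-hand side increases with $\rho$ for $\rho\ge4/3$, so it would be at least $16/21+\sigma-4\mu/3\ge16/21>5/7$.

Suppose first that $x^2\le\chi$, so that $U\ge0$. We use $\rho<4/3$, and for $n\ge3/7$ also $\rho n<1-n$. This gives
\begin{equation}
\delta S\ge6+8n+4n^2-\rho\left[\tfrac{13}{4}+7n(1+n)\right]\ge
\begin{cases}
\frac13\left(5-4n-16n^2\right), & n\le3/7\,,\\[3pt]
11n^2+8n-\frac{16}{3}\,, & n\ge3/7\,.
\end{cases}
\end{equation}
Both expressions are smallest at $n=3/7$, where they equal $17/147>0$.

Suppose next that $\chi<x^2<1$. Then $1-\chi/x^2$ and $|\xi|$ are both below $\mu<1/10$, and $\rho<1/9$. Since $x-n<x<x+1-2n$, we get $|U|<\mu^2(2\lambda+2+n)<1$. Also $\nu<17/2$ gives $\rho\nu<1$. Hence $\delta S>4$.

This covers all cases, and we arrive at our main result:
\begin{equation}\label{main}
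\boxed{\;\frac{\partial\rI}{\partial\alpha}<0\qquad\text{for all real }b\text{ and all }0\le\alpha<\frac{27}{16}\,.\;}
\end{equation}
The strict decrease extends to the extremal value. As $\alpha\to27/16$, the field converges to the extremal one on compact sets of radii (Appendix~\ref{appA}). The extremal $S$ changes sign at its zero, so $\rI$ converges as well.

For $b\ge0$, the energy of circular orbits tends to $1$ at infinity, and $\eta=1-E_{\rm ISCO}$ is the binding efficiency. Equation \eqref{Ev} with $rx'=\xi(x+\chi)$ gives $E'=0$ at the ISCO. The change of $E_{\rm ISCO}$ can therefore be evaluated at fixed $r$, where Eqs.~\eqref{Ev} and \eqref{dx} give
\begin{equation}\label{dE}
\delta\ln E^2=-\frac{n}{x+1-2n}\left(3+4n-x+\frac{2\lambda\xi}{x}\right).
\end{equation}
For $S=0$ and $x\ge1$ we have
\begin{equation}\label{xmax}
x=1+4n-\sigma-\frac{1+\mu\xi}{x}<1+4n\,.
\end{equation}
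Thus Eq.~\eqref{dE} is negative, and \emph{the efficiency strictly increases with $\alpha$ for every $b\ge0$.}

\subsection{Dependence on the magnetic field}

On a principal orbit $\partial x/\partial b>0$, and $\partial S/\partial x=1-\chi/x^2$. Hence $\partial\rI/\partial b$ has the sign of $\chi-x^2$, evaluated on the ISCO. Where this quantity vanishes, its total $b$-derivative is $-2x\,\partial x/\partial b<0$, so it vanishes at most once. At $b=0$ it equals $-\mu$, which is negative for $\alpha>0$. As $b\to-\infty$ it is positive, because $x-n=n\xi^2/(b\Psi')^2\to0$ while $n<1/2$ and $\chi>9/10$.

It follows that \emph{for $\alpha>0$ the ISCO radius has a single maximum in $b$, located at some $b_*<0$.} In particular, a weak inward Lorentz force enlarges the ISCO. Wald's potential cannot do so, since $\mu=0$ in Eq.~\eqref{S} gives $S\ge N$.

To find the size of the effect, we insert into Eq.~\eqref{S} the leading values at $r=6$, namely $N'=1/4$, $\xi=12\sqrt3\,b$ and, from Eq.~\eqref{first}, $\mu=\alpha/144$. With $M$ restored,
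\begin{equation}\label{weak}
\rI(\alpha,b)=\rI(\alpha,0)-\frac{\alpha b}{\sqrt3}-1728\,M^3b^2+\dots\,,
\end{equation}
where the omitted terms are at least cubic in $(\alpha,b)$. For small $\alpha$, the largest enlargement is only $\alpha^2/(20736M^3)$ at leading order.

We now let $b\to+\infty$ at fixed $\alpha$, and write $\Delta=\rI-r_+$. On a principal orbit $x-n>\xi/2$, so Eqs.~\eqref{orbit} and \eqref{xmax} give $b\Psi'<\sqrt8\,n$ at the ISCO. Since $\Psi'\ge3$, we conclude that $n\to\infty$ and $\Delta\to0$. The inequality $x>2n-1$ keeps $\chi/x$ bounded, and $S=0$ becomes
\begin{equation}\label{strong}
x=4n-\sigma-\mu+O(1)\,.
\end{equation}
At a nonextremal horizon, $\sigma$ and $\mu$ are bounded and $n\simeq r_+/(2\Delta)$. Then $v\to1/2$ and $\Delta\simeq2r_+/[\sqrt3\,b\,\Psi'(r_+)]$, in agreement with Refs.~\cite{FS,Zas}.

At the extremal horizon, $f\simeq\frac89\Delta^2$ and $\Psi\simeq C\Delta^s$ with a constant $C>0$. Thus $n\simeq\sigma\simeq3/(2\Delta)$ and $\mu\simeq(1-s)n$. Equation \eqref{strong} gives $x/n\to2+s=s^{-2}$, and Eqs.~\eqref{orbit} and \eqref{Ev} lead to
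\begin{equation}\label{golden}
v\to\frac{\sqrt5-1}{2}\,,\qquad
\Delta\simeq\left(\frac{3}{2s^{5/2}\,C\,b}\right)^{(1+\sqrt5)/2},\qquad
E_{\rm ISCO}\simeq\sqrt{\frac{8}{9s}}\;\Delta\,.
\end{equation}

Table~\ref{tab} compares these limits. For Wald's potential, Eq.~\eqref{strong} gives $x/n\to3$ and reproduces the extremal result of Ref.~\cite{Zas}. The source-free field behaves differently because it has no Taylor expansion at the extremal horizon. Its components vanish there for static observers, but $\Psi'$ diverges. Noninteger exponents of this kind are known for other extremal horizons \cite{HKS}.

\begin{table}[h]
\caption{\label{tab}Behavior of the ISCO as $b\to+\infty$.}
\begin{tabular}{|l|c|c|c|}
\hline
Horizon and field & $\rI-r_+$ & $E_{\rm ISCO}$ & $v$\\
\hline\hline
Nonextremal \cite{FS,Zas} & $b^{-1}$ & $b^{-1/2}$ & $1/2$\\
Extremal, smooth prescribed field \cite{Zas} & $b^{-1}$ & $b^{-1}$ & $1/\sqrt3$\\
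Extremal qOS, source-free field & $b^{-(1+\sqrt5)/2}$ & $b^{-(1+\sqrt5)/2}$ & $(\sqrt5-1)/2$\\
\hline
\end{tabular}
\end{table}

\section{Novikov--Thorne disk of neutral particles}\label{sec5}

\subsection{Flux, temperature and luminosity}

A thin disk with accretion rate $\dot M$ and no torque at the ISCO emits the flux \cite{NT,PT}
\begin{equation}
\mathcal F=-\frac{\dot M}{4\pi r}\,\frac{\Omega'}{(E-\Omega L)^2}\int_{\rI}^r(E-\Omega L)L'\,dr\,.
\end{equation}
We compare disks with the same $M$ and $\dot M$ at the same areal radius. By Eqs.~\eqref{geo} and \eqref{N},
\begin{equation}\label{F}
\mathcal F=\frac{\dot M}{16\pi}\,PJ\,,\qquad
P=\frac{\sqrt\epsilon\,(3-\sigma)}{r^{7/2}f(1-n)}\,,\qquad
J=\int_{\rI}^r j\,dr\,,\qquad j=\sqrt{\frac\epsilon r}\,\frac{N}{1-n}\,.
\end{equation}
Equation \eqref{ader} then gives
\begin{equation}\label{PiGa}
\Pi:=-\delta\ln P=3+\frac{4\sigma}{3-\sigma}+\frac{3n}{1-n}\,,\qquad
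\Gamma:=\delta\ln j=\frac{\delta N}{N}-1-\frac{n(2+n)}{1-n}\,.
\end{equation}
On the disk $0<N<1-3n$, so $\sigma<n<1/3$. With Eq.~\eqref{Nder}, it follows that
\begin{equation}\label{PGb}
\Pi<3+6n\,,\qquad \Gamma>\frac6N-1+4n>5+22n+54n^2\,.
\end{equation}

Let $w=1/(r^3-2\alpha)$, so that $\partial/\partial\alpha=w\,\delta$. Let $\langle\cdot\rangle$ denote the average over $(\rI,r)$ with weight $j$. The motion of the inner edge does not contribute to $\partial J/\partial\alpha$, because $j(\rI)=0$. Since $w$ and $n$ decrease outward, Eq.~\eqref{PGb} yields
\begin{equation}\label{dF}
\frac{\partial\ln\mathcal F}{\partial\alpha}=\langle w\Gamma\rangle-w\Pi>\frac{2+16n}{r^3-2\alpha}>0\,.
\end{equation}
\emph{The flux and the temperature $T_{\rm eff}\propto\mathcal F^{1/4}$ therefore increase strictly with $\alpha$ at every radius of the disk.} The same holds for the differential luminosity $4\pi r^2E\mathcal F$, since $\delta\ln E=-n(1+2n)/[2(1-n)]>-2n$.

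For an observer at inclination $\psi$, with light bending neglected as in Ref.~\cite{Noz}, the apparent temperature is
\begin{equation}
T_\infty=\frac{T_{\rm eff}\sqrt{f(1-n)}}{1+\Omega r\sin\varphi\sin\psi}\,.
\end{equation}
Here $\delta\ln[f(1-n)]=3n/(1-n)>0$ and $\delta(\Omega r)=-\Omega r$. Moreover, $\Omega r=\sqrt{fn}$ is below both $\sqrt n$ and $1/2$, by Eq.~\eqref{rder}. Hence $\delta\ln T_\infty>\frac12+4n-2\sqrt n>0$. The Planck intensity increases with temperature, and the emitting region grows with $\alpha$. In this approximation, the observed spectrum thus rises at every frequency and inclination.

Appendix~\ref{appB} shows that the relative enhancement decreases outward:
\begin{equation}\label{mixed}
\frac{\partial^2\ln\mathcal F}{\partial r\,\partial\alpha}<0\,.
\end{equation}
Take $\alpha_1<\alpha_2$, with fluxes $\mathcal F_1$ and $\mathcal F_2$, and let $\mathcal F_1$ attain its maximum at $r_1$. By Eq.~\eqref{mixed}, $\mathcal F_2/\mathcal F_1$ has a negative radial derivative. Therefore $\mathcal F_2(r)<\mathcal F_2(r_1)$ for $r>r_1$, and $\mathcal F_2'(r_1)<0$. \emph{The peak of the flux and of the temperature moves strictly inward as $\alpha$ grows.}

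\subsection{Observational relevance}

All of these corrections are controlled by $\alpha/M^2$. For $\gamma\simeq0.24$ one has $\alpha\simeq\ell_P^2$, so $\alpha/M^2\sim10^{-89}$ for Sgr A$^*$. Percent-level shifts, such as those tabulated in Ref.~\cite{Noz}, require $\alpha/M^2$ of order $0.1$ or more. They apply to masses near the Planck scale, or to models in which $\alpha$ is a free phenomenological parameter.

\section{Conclusions}\label{sec6}

We have studied circular orbits around the qOS black hole in the exact source-free, asymptotically uniform test magnetic field. For every coupling of either sign, and for all $\alpha$ up to extremality, the ISCO is unique and strictly shrinks with $\alpha$. For an outward or vanishing Lorentz force, the efficiency strictly increases. For the neutral thin disk, the flux and temperature rise at every radius and their peak moves inward. The trends found numerically in Refs.~\cite{Noz,IQ} thus hold over the whole black hole range, and the orbital ones survive when Maxwell's equations are imposed exactly.

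The exact field also changes the dependence on the coupling. The largest ISCO occurs at a nonzero inward Lorentz force. At extremality the field is expelled from the horizon, and the strong-coupling exponent becomes the golden ratio.

These results concern a minimally coupled test field and test particles without radiation reaction on the effective metric \eqref{met}. We have not treated the horizonless range $\alpha>27M^2/16$, rotation, or the flux from a disk of charged matter.

\appendix

\section{The exact solution of Maxwell's equations}\label{appA}

\subsection{Existence and uniqueness}

The horizon is a regular singular point of Eq.~\eqref{max}. For $\alpha<27/16$ both Frobenius exponents vanish. One solution is analytic in $(r,\alpha)$ and nonzero at $r_+$, and any independent solution diverges logarithmically.

For $\alpha=27/16$ we have $f\simeq\frac89(r-r_+)^2$ and $2/r_+^2=\frac89$. The exponents are then $s$ and $-1-s$, where $s(s+1)=1$. The bounded solution is $(r-r_+)^s$ times an analytic function that is nonzero at $r_+$.

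In both cases the bounded solution is unique up to a factor, and $f\Psi'$ vanishes at the horizon. Take it positive near $r_+$. Then $f\Psi'=\int_{r_+}^r2\Psi r^{-2}dr$ shows that $\Psi$ and $\Psi'$ stay positive. Infinity is a regular singular point with behaviors $r^2$ and $r^{-1}$. A positive increasing solution must contain the first, so it can be normalized by $\Psi/r^2\to1$, and then $\Psi'/(2r)\to1$.

\subsection{Two-sided bounds}

Let $H=2\Psi/(rf\Psi')=1+2n-\mu$. Equation \eqref{max} gives $rH'=2/f-H-H^2$, which by Eq.~\eqref{rder} is
\begin{equation}\label{ric}
r\mu'=n\sigma-\mu\,(4n+3-\mu)\,.
\end{equation}
For $\alpha=0$ we have $\mu=\sigma=0$, and Eq.~\eqref{bounds} is trivial. For $\alpha>0$, the ratio $k=\mu/\sigma$ obeys
\begin{equation}\label{k}
rk'=n(1-4k)+\sigma k(1+k)\,.
\end{equation}
Put $k_*=1-s$, the smaller root of $k^2-3k+1=0$. At a nonextremal horizon $k$ is analytic while $n$ diverges, so $k(r_+)=1/4$. At the extremal horizon, $\Psi\propto(r-r_+)^s$ and $\sigma\simeq r_+/(r-r_+)$ give $k\to k_*$.

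At $k=1/4$, Eq.~\eqref{k} gives $k'>0$. If $k(r_0)<1/4$, then $k<1/4$ on all of $(r_+,r_0)$. This contradicts the extremal limit $k_*$. In the nonextremal case we would have $0<k<1/4$ and hence $k'>0$ near the horizon, which is incompatible with $k(r_+)=1/4$.

For $k_*\le k<1$, Eq.~\eqref{key} gives $rk'<n(k^2-3k+1)\le0$. If $k(r_0)>k_*$, then $k>k_*$ on all of $(r_+,r_0)$. This contradicts the nonextremal limit $1/4$. In the extremal case we would have $k'<0$ near the horizon, which is incompatible with $k\to k_*$.

Thus $1/4\le k\le k_*$, and the horizon values show that both constants are optimal. Integrating the definition of $\mu$ gives
\begin{equation}\label{int}
\ln\frac{\Psi'}{2r}=\int_r^\infty\mu\,\frac{dr}{r}=\int_r^\infty k\,\frac{\epsilon'}{\epsilon}\,dr\,,
\end{equation}
which completes the proof of Eq.~\eqref{bounds}.

As $\alpha\to27/16$, Eqs.~\eqref{mu} and \eqref{bounds} bound $\Psi$ and $\Psi'$ uniformly on compact subsets of $r>3/2$. By Eq.~\eqref{max}, every sequence of these solutions has a subsequence that converges there, with its derivatives, to a solution of the extremal equation. The limit obeys the same bounds, so it is bounded at the horizon and correctly normalized. By uniqueness, the whole family converges to the extremal field.

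\subsection{Dependence on the loop quantum parameter}

Let $\alpha<27/16$. For any function $X$ one has $r(\delta X)'=\delta(rX')+(3+\sigma)\delta X$. Applying this to Eq.~\eqref{ric} gives
\begin{equation}
r\nu'=n(6+2\sigma)+n(2+n)(4\mu-\sigma)-(4n-2\mu-\sigma)\,\nu\,.
\end{equation}
By Eqs.~\eqref{key} and \eqref{bounds}, $r\nu'\ge6n$ wherever $\nu\le0$. If $\nu(r_0)\le0$, integrating inward would give $\nu\to-\infty$ at the horizon, since $\int n\,dr/r=\frac12\ln f$. But $\mu$ is analytic in $(r,\alpha)$ there. Hence $\nu>0$.

For the upper bound, consider $R=f\Psi'/\Psi=2/(rH)$, which satisfies $R'=2/r^2-R^2/f$ and $R(r_+)=0$. We differentiate both relations with respect to $\alpha$, using $dr_+/d\alpha=-1/(2\epsilon_+r_+^2)$ and $\Psi(r_+)=\epsilon_+\Psi'(r_+)$. This gives
\begin{equation}\label{I}
I(r):=\Psi^2\,\frac{\partial R}{\partial\alpha}=\frac{\epsilon_+\Psi'(r_+)^2}{r_+^4}+\int_{r_+}^r\frac{\Psi'^2}{r^4}\,dr\,.
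\end{equation}
From $\delta H=2\delta n-\nu$ and the lower bound on $\Psi'$, we then have
\begin{equation}\label{nuI}
\nu=\frac{2\epsilon r^2I}{f^2\Psi'^2}-2n(2+n)\le\frac{\epsilon^{3/2}}{2f^2}\left(I(\infty)-\frac4r\right)-2n(2+n)\,.
\end{equation}

To estimate $I(\infty)$, put $p=2k_*=3-\sqrt5$ and $\tau=r_+/r$, so that $\epsilon=1-(1-\epsilon_+)\tau^3$. The upper bound on $\Psi'$ and $r_+\ge3/2$ give
\begin{equation}
\frac38\,I(\infty)\le\frac23\,\epsilon_+^{1-p}+\int_0^1\epsilon^{-p}\,d\tau
=\int_0^1\left[\left(\tfrac83-2p\right)\epsilon^{1-p}+(2p-1)\,\epsilon^{-p}\right]d\tau\,,
\end{equation}
where we used $\epsilon_+^{1-p}=\int_0^1d(\tau\epsilon^{1-p})$. The last integrand decreases with $\epsilon$ on $(0,1]$, because $(1-p)(\frac83-2p)<0.27$ and $p(2p-1)>0.40$. The expression is therefore largest at $\epsilon_+=0$. Euler's beta function obeys $\mathrm B(a_1,a_2)\le1/a_1+1/a_2$, so
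\begin{equation}\label{Iinf}
I(\infty)\le\frac83\int_0^1(1-\tau^3)^{-p}\,d\tau=\frac89\,\mathrm B\!\left(\tfrac13,\sqrt5-2\right)\le\frac89\left(5+\sqrt5\right)<\frac{13}{2}\,.
\end{equation}

Now let $n<1/2$, which means $r>4-5z$. Equation \eqref{range} then gives $z(4-5z)^3<27/16$. On $[1/30,1/2]$ this function first rises and then falls, and it is at least $27/16$ at both ends. Hence $z<1/30$, so that $\sigma<3/14$ and $\mu<1/10$.

In the same region, $rn=\epsilon/f=1+2n-z(2+n)\le(1+2n)(1-z)$ and $(1-z)^4\le\epsilon$. These imply $\epsilon^{3/2}/f^2\le(1+2n)^2$ and $1/r\ge n/(1+2n)$. Equations \eqref{nuI} and \eqref{Iinf} now give
\begin{equation}
\nu\le\tfrac{13}{4}(1+2n)^2-2n(1+2n)-2n(2+n)=\tfrac{13}{4}+7n(1+n)<\tfrac{17}{2}\,.
\end{equation}
This bound allows us to differentiate Eq.~\eqref{int} under the integral sign, with the result
\begin{equation}
\lambda=\epsilon r^3\int_r^\infty\frac{\nu}{\epsilon r^4}\,dr\,.
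\end{equation}
Thus $\lambda>0$ everywhere. Since $\epsilon$ increases and $n$ decreases outward, $\lambda<17/6$ wherever $n<1/2$. This proves Eqs.~\eqref{signs} and \eqref{upper}.

\section{Inward shift of the flux profile}\label{appB}

Let $\Theta=J/(rj)$. Differentiating Eq.~\eqref{dF} and using $rw'=-(3+\sigma)w$ gives
\begin{equation}\label{B1}
-\frac rw\,\frac{\partial^2\ln\mathcal F}{\partial r\,\partial\alpha}
=\frac{\langle w\Gamma\rangle-w\Gamma}{w\,\Theta}-\left[(3+\sigma)\Pi-r\Pi'\right].
\end{equation}
We bound the first term from below and the bracket from above.

On the disk, $N'>-n'>0$ by Eqs.~\eqref{rder} and \eqref{Nder}, and $0<N<1-n$. It follows that $\sqrt r\,j$ increases outward, while
\begin{equation}
\Gamma=-1+\frac{6+2\sigma}{N}+n(2+n)\left(\frac4N-\frac1{1-n}\right)
\end{equation}
decreases.

For a radius $\tau r$ in $(\rI,r)$, define $u=\int_{\tau r}^rj\,dr/[rj(r)]$. The growth of $\sqrt r\,j$ gives $u\le2(1-\sqrt\tau)$, and so
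\begin{equation}
\frac{w(\tau r)}{w(r)}\ge\tau^{-3}\ge\left(1-\frac u2\right)^{-6}\ge1+3u+\frac{21}{4}u^2\,.
\end{equation}
Under the average $\langle\cdot\rangle$, the variable $u$ is uniformly distributed on $(0,\Theta)$. The first term of Eq.~\eqref{B1} is therefore at least $\Gamma\left(\frac32+\frac74\Theta\right)$.

Next, $j/N$ decreases outward because $\sigma<1$, so $J\ge(j/N)\int_{\rI}^rN\,dr$. For $n<1/3$ we also have
\begin{equation}
(rN^2)'=N(N+2rN')\le N(1+5n+16n^2)<\tfrac92N\,.
\end{equation}
Hence $\Theta\ge2N/9$. Since $\Gamma>5/N$ by Eq.~\eqref{PGb}, we get $\Gamma\Theta>10/9$, and then
\begin{equation}\label{B2}
\Gamma\left(\tfrac32+\tfrac74\Theta\right)>\tfrac32\left(5+22n+54n^2\right)+\tfrac{35}{18}=\tfrac{85}{9}+33n+81n^2\,.
\end{equation}

Finally, $\sigma<n<1/3$ gives
\begin{equation}
-r\Pi'=\frac{12\sigma(3+\sigma)}{(3-\sigma)^2}+\frac{3n(1+2n-\sigma)}{(1-n)^2}<\frac{45}{8}n+\frac{45}{4}n<17n\,.
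\end{equation}
The bracket in Eq.~\eqref{B1} is thus less than $(3+n)(3+6n)+17n=9+38n+6n^2$. By Eq.~\eqref{B2}, the right-hand side of Eq.~\eqref{B1} exceeds $\frac49-5n+75n^2$, which is positive for all $n$. This proves Eq.~\eqref{mixed}.

\end{document}
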